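\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\title{Misner-Sharp energy and the second law single out\\ quasi-topological gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovelock and quasi-topological gravities are known to possess a generalized Misner-Sharp energy and exact laws of thermodynamics on apparent horizons. We prove the converse. For any smooth Lagrangian built from the curvature and any number of its covariant derivatives in $D\geq4$ dimensions, the unified first law is integrable if and only if the spherically symmetric field equations are those of a quasi-topological gravity. In four dimensions, analytic Lagrangians leave only the Einstein equations. For Lagrangians polynomial in the Riemann tensor, we further show that quasi-topological gravities are the only ones with a local entropy that obeys the second law on apparent horizons under the null energy condition. An explicit example shows that this last statement fails once derivatives of the curvature are allowed.
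\end{abstract}

\section{Introduction}

The Einstein-Hilbert action is expected to receive higher curvature corrections at short distances, and one would like to know how much of black hole physics survives them. In spherical symmetry much of that physics rests on the Misner-Sharp energy \cite{MS}. It is the charge of the Kodama current \cite{Kodama}, and it turns the field equations into Hayward's unified first law, from which the thermodynamics of apparent horizons follows \cite{Hay1,Hay2}.

This structure persists in Lovelock gravity \cite{Lovelock,MN,CCHK,MWR}. Ruan \cite{Ruan} extended it to the five-dimensional cubic theory of \cite{OR,MR}, obtaining the Misner-Sharp energy, the generalized Vaidya solutions, and the first and second laws on their horizons. The cubic theory is the first of the quasi-topological gravities, which are now known at all orders in the curvature for $D\geq5$ \cite{BCH,MM,BCHM}, and in $D=4$ if non-polynomial Lagrangians are admitted \cite{BCR,Bor}. They reduce to integrable two-dimensional Horndeski theories \cite{KMT,CR}. Their Vaidya solutions are given in \cite{BoyCR,FYZ}, and Borissova and Magueijo \cite{BM} have derived the unified first law and the horizon entropy for the whole class.

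All these works start from second order equations and deduce the thermodynamics. Less is known in the other direction. In $f(R)$ gravity the unified first law is integrable only under an extra condition on the solution \cite{CCHO}. The closest general result is that of Bueno, Hennigar and Murcia \cite{BHM}: if the Lagrangian is a power series in the Riemann tensor, without derivatives, then a Birkhoff theorem forces the theory to be quasi-topological. To our knowledge it has not been determined which theories have a Misner-Sharp energy, or a second law on apparent horizons.

We answer these questions for the action
\begin{equation}\label{action}
 I=\frac{1}{16\pi}\int d^Dx\sqrt{-g}\,L(J_1,\dots,J_m),\qquad D\geq4 ,
\end{equation}
with minimally coupled matter and $G=1$. The $J_i$ are complete metric contractions of products of the Riemann tensor and its covariant derivatives, and $L$ is any smooth function on $\mathbb{R}^m$. The field equations are
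\begin{equation}
 E_{\mu\nu}\equiv\frac{16\pi}{\sqrt{-g}}\frac{\delta I}{\delta g^{\mu\nu}}=8\pi T_{\mu\nu}.
\end{equation}
No assumption is made on their order.

In section 2 we show that a Misner-Sharp energy implies a hidden gauge symmetry of the reduced action. In section 3 we use this symmetry and a single Vaidya metric to determine the field equations (Theorem 1), and we recall the solutions and thermodynamics that follow. In section 4 we treat four dimensions (Theorem 2) and prove the converse of the second law (Theorem 3).

\section{Generalized Misner-Sharp energy in a general gravity theory}

Put $N=D-2$ and write a spherically symmetric metric as
\begin{equation}
 ds^2=q_{ab}dx^adx^b+r^2(x)\,d\Omega_N^2 .
\end{equation}
The symbols $\nabla_a$, $\Box$, $\epsilon_{ab}$ and $\cR$ denote the connection, wave operator, volume form and scalar curvature of $q_{ab}$. We abbreviate
\begin{equation}
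 r_a=\nabla_ar,\qquad X=r^ar_a,\qquad \psi=\frac{1-X}{r^2},\qquad Z_{ab}=\nabla_a\nabla_br .
\end{equation}
Subscripts $l,n$ mean contraction with future null vectors of $q_{ab}$ normalized by $l\cdot n=-1$. The two invariants of $Z_{ab}$ are
\begin{equation}
 \tau=Z_{ln}=-\tfrac12\Box r,\qquad \eta=\det (Z^a{}_b)=\tau^2-Z_{ll}Z_{nn}.
\end{equation}
The field tensor has components $E_{ab}$ and $E^i{}_j=E_\perp\delta^i_j$, related by the Bianchi identity
\begin{equation}\label{bianchi}
 \nabla^b(r^NE_{ab})=Nr^{N-1}E_\perp r_a .
\end{equation}
They are smooth functions of the jet of $(q_{ab},r)$, that is, of the fields and finitely many of their derivatives at a point. An identity proved for a dense set of jets therefore holds for all of them.

Let $A=\Omega_Nr^N$ and $V=\Omega_Nr^{N+1}/(N+1)$. With the work density $W=-\frac12q^{ab}T_{ab}$ and the energy supply $\Psi_a=T_{ab}r^b+Wr_a$, the unified first law reads $dM=A\Psi+WdV$. By the field equations its right hand side is the one-form
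\begin{equation}\label{omega}
 \omega_a=\frac{A}{8\pi}\left(E_{ab}-q_{ab}E^c{}_c\right)r^b .
\end{equation}
Every metric solves the field equations for some conserved source. Following the integration method of \cite{CCHO,Ruan}, we thus say that the theory \emph{has a Misner-Sharp energy} if $d\omega=0$ for every spherically symmetric metric. We assume nothing about the form of the potential $M$, not even that it is local. If $L$ is analytic, it is enough to demand $d\omega=0$ on a nonempty open set of jets, such as one defined by a strict energy condition.

Let $K^a=\epsilon^{ab}r_b$ be the Kodama vector. The dual of $\omega$ is, up to sign, $AE^{ab}K_b/8\pi$. Using \eqref{bianchi} and $K^ar_a=0$, we find the integrability condition
\begin{equation}\label{integr}
 d\omega=0\quad\Longleftrightarrow\quad E^{ab}\nabla_aK_b=0\quad\Longleftrightarrow\quad E_{ll}Z_{nn}=E_{nn}Z_{ll}.
\end{equation}

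We first check that \eqref{integr} holds whenever $E_{ab}$ and $E_\perp$ are of second order. They are then functions of $r,r_a,Z_{ab},\cR$, and the third derivatives in \eqref{bianchi} must cancel. The terms in $\nabla_a\cR$ show that $E_{ab}$ is independent of $\cR$. For a covector $k$, put
\begin{equation}
 \partial_k=k_ak_b\,\frac{\partial}{\partial Z_{ab}} .
\end{equation}
The terms in $\nabla_{(a}Z_{bc)}$ give, for all $k$,
\begin{equation}
 k_n\,\partial_kE_{ll}+k_l\,\partial_kE_{ln}=0,\qquad k_l\,\partial_kE_{nn}+k_n\,\partial_kE_{ln}=0 .
\end{equation}
The quadratic form $\partial_kE_{ln}$ is thus divisible by both $k_l$ and $k_n$, so $\partial_kE_{ll}=\gamma k_l^2$ and $\partial_kE_{nn}=\gamma k_n^2$ with a common $\gamma$. Hence $E_{ll}$ contains only the component $Z_{ll}$ of $Z_{ab}$, and $E_{nn}$ only $Z_{nn}$. It follows that $\gamma$ is independent of $Z_{ab}$, and that $E_{ll}-\gamma Z_{ll}$ and $E_{nn}-\gamma Z_{nn}$ depend only on $(r,r_a)$. Both vanish in a maximally symmetric spacetime, where $E_{ab}$ and $Z_{ab}$ are proportional to $q_{ab}$. Every $(r,r_a)$ with $X\neq0$ occurs in such a spacetime, namely the one of curvature $\psi$. So both vanish identically, and \eqref{integr} holds.

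We now turn to the converse, and assume only that $d\omega=0$ identically. Where $X\neq0$ the metric can be written as
\begin{equation}\label{theta}
 q=\frac{dr^2}{X}-X\,\theta^2 ,
\end{equation}
with $\theta_a=\pm K_a/X$. Conversely, any $r$, $X\neq0$ and $\theta$ with $dr\wedge\theta\neq0$ define by \eqref{theta} a Lorentzian metric for which $r^ar_a=X$. We may therefore treat $r,X,\theta$ as independent fields, and orient the surface by its volume form $dr\wedge\theta$. In the coframe $(e^1,e^2)=(dr,\theta)$, equation \eqref{omega} reads $\omega=\frac{A}{8\pi}(E^1{}_2\,\theta-E^2{}_2\,dr)$. Varying $\theta$ alone gives $\delta q_{ab}=-2X\theta_{(a}\delta\theta_{b)}$, and so
\begin{equation}\label{var}
 \delta I=-\int\frac{A}{8\pi}\left(E^1{}_2\,\delta\theta_1+E^2{}_2\,\delta\theta_2\right)dr\wedge\theta=\int\omega\wedge\delta\theta .
\end{equation}
This is a covariant counterpart of the conjugacy between mass and Killing time found by Kucha\v{r} in Einstein gravity \cite{Kuchar}.

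Let $\omega'[\zeta]$ be the linear change of $\omega$ under $\delta\theta=\zeta$. We use the symmetry of the second variation, which is also the tool applied to the traced field equations in \cite{Murcia}. For a one-form $\zeta$ and a function $\lambda$ of compact support,
\begin{equation}
 \int\omega'[d\lambda]\wedge\zeta=\int\omega'[\zeta]\wedge d\lambda=\int\lambda\,d\big(\omega'[\zeta]\big)=0 .
\end{equation}
Thus $\omega'[d\lambda]=0$, and by locality this holds for every $\lambda$. Integrating along a straight path, we obtain the gauge symmetry
\begin{equation}\label{gauge}
 \omega[X,\theta+d\lambda]=\omega[X,\theta],
\end{equation}
valid as long as $dr\wedge\theta$ stays nonzero along the path.

This symmetry allows us to scale away all time derivatives. Take any curve parametrized by $r$ in the region $X\neq0$, and let $f(r)$ be the value of $X$ along it. Choose local coordinates $(t,r)$ in which the curve is $t=0$ and $\theta=\theta_t\,dt+\theta_r\,dr$ with $\theta_t>0$. For $0<c\leq1$, add $(c^{-1}-1)dt$ to $\theta$, and then pull back by the map $\phi_c(t,r)=(ct,r)$. The resulting fields are
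\begin{equation}\label{scaled}
 X^{(c)}=X(ct,r),\qquad \theta^{(c)}=\big[1-c+c\,\theta_t(ct,r)\big]dt+\theta_r(ct,r)\,dr .
\end{equation}
By \eqref{gauge} and covariance, $\omega[X^{(c)},\theta^{(c)}]=\phi_c^*\,\omega[X,\theta]$. The $dr$ component of this form at $t=0$ does not depend on $c$. But the fields \eqref{scaled} remain smooth and nondegenerate down to $c=0$, where they become $f(r)$ and $dt+\theta_r(0,r)dr$. The last term is exact and can be dropped by \eqref{gauge}, leaving the static metric $-f\,dt^2+dr^2/f$. We conclude that
\begin{equation}\label{curve}
 \omega\big|_{\rm curve}=\Phi\big(r,f,f',f'',\dots\big)\,dr ,
\end{equation}
where $\Phi$ is the component $\omega_r$ of that static metric. The function $\Phi$ is the same for every such curve in every spacetime.

\section{Generalized Vaidya spacetime in a general gravity theory}

\subsection{Field equations and generalized Vaidya solution}

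To find $\Phi$, consider the single Vaidya metric
\begin{equation}
 ds^2=-v\,dv^2+2\,dv\,dr+r^2d\Omega_N^2,\qquad r>0,\quad v\in\mathbb{R},
\end{equation}
for which $X=v$. The half plane is simply connected, so here $\omega=dM(r,v)$ for a smooth function $M$. Any $f(r)$ is the value of $X$ along the curve $v=f(r)$. Hence \eqref{curve} gives $\Phi=\frac{d}{dr}M(r,f(r))$.

Now apply \eqref{curve} in an arbitrary spacetime. The tangents of curves parametrized by $r$ span the tangent plane, so
\begin{equation}\label{first}
 \omega=dM(r,X)
\end{equation}
where $X\neq0$, and by continuity everywhere. Whatever the order of the action, the energy depends only on $r$ and $X$.

This fixes the field equations. Since $\nabla_aX=2Z_{ab}r^b$, equation \eqref{first} says that the symmetric tensor
\begin{equation}
 B_{ab}=\frac{A}{8\pi}\left(E_{ab}-q_{ab}E^c{}_c\right)-M_rq_{ab}-2M_XZ_{ab}
\end{equation}
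annihilates $r^b$, where subscripts on $M$ denote partial derivatives. Thus $B_{ab}=b\,K_aK_b$ where $dr\neq0$. Both $q^{ab}$ and $Z^{ab}$ have zero contraction with $\nabla_aK_b$, so \eqref{integr} and $K^aK_a=-X$ give
\begin{equation}
 0=b\,K^aK^b\nabla_aK_b=-\tfrac12\,b\,K^a\nabla_aX .
\end{equation}
Jets with $K^a\nabla_aX\neq0$ are dense, so $B_{ab}=0$. Solving for $E_{ab}$ and using \eqref{bianchi}, we obtain
\begin{align}
 \frac{A}{8\pi}E_{ab}&=2M_X\left(Z_{ab}-q_{ab}\Box r\right)-M_r\,q_{ab},\label{Eab}\\
 \frac{NA}{8\pi r}E_\perp&=M_X\cR-2M_{rX}\Box r-4M_{XX}\,\eta-M_{rr}.\label{Eperp}
\end{align}
These are the integrable Horndeski equations which \cite{BM} take as their starting point. In deriving them from $d\omega=0$ we used only that the reduced action is local, covariant and smooth. The derivation therefore also covers singular $D$-dimensional Lagrangians, like those of \cite{BCR,Bor}, whenever their reduction is smooth.

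For the action \eqref{action}, regularity at a center restricts $M$ further. Take the open FRW metric with scale factor $a(t)$ and $r=a\chi$, for which $\psi=(\dot a^2-1)/a^2$. By symmetry its source is a homogeneous perfect fluid, so \eqref{omega} gives $\omega_\chi=T_{tt}(t)\,\partial_\chi V$, while $\omega_t\to0$ as $\chi\to0$. Hence $M=T_{tt}(t)V+{\rm const}$. Any real value of $\psi$ can be reached with $\dot\psi\neq0$, so locally $T_{tt}$ is a smooth function of $\psi$. The constant is the limit of $M$ as $r\to0$ at fixed $\psi$. It is locally, and hence globally, independent of $\psi$, and we set it to zero. Then
\begin{equation}\label{M}
 M=\frac{N\Omega_N}{16\pi}\,r^{N+1}h(\psi)
\end{equation}
for a smooth function $h$. Equations \eqref{Eab}--\eqref{M} are the spherically symmetric equations of quasi-topological gravity \cite{BCHM,BHM}. They are of second order, so together with section 2 we have proved the following.

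\begin{theorem}
For any action \eqref{action} the following are equivalent.
\begin{itemize}
\item[(a)] The theory has a Misner-Sharp energy.
\item[(b)] Its field equations are of second order on spherically symmetric metrics.
\item[(c)] On these metrics they are given by \eqref{Eab}--\eqref{M} for some smooth $h$.
\end{itemize}
\end{theorem}

We call such a theory quasi-topological. The implication (c)$\Rightarrow$(a) is the result of \cite{Ruan,BM}, and (b)$\Leftrightarrow$(c) is known for analytic Lagrangians without derivatives of the curvature \cite{BHM}. What is new is (a)$\Rightarrow$(c), and the absence of any restriction on derivatives.

The function $h$ is easy to compute. In the maximally symmetric spacetime of curvature $\psi$ one has $Z_{ab}=-\psi r\,q_{ab}$, and \eqref{Eab} gives
\begin{equation}\label{hvac}
 E_{\mu\nu}=-\tfrac12N(N+1)\,h(\psi)\,g_{\mu\nu}.
\end{equation}
Thus $h$ is polynomial if $L$ is polynomial, and analytic if $L$ is analytic.

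In particular, every theory with a Misner-Sharp energy has Vaidya solutions of the known form \cite{CCHK,Ruan,BoyCR}. For $q=-f(v,r)dv^2+2dv\,dr$, equation \eqref{Eab} is equivalent to
\begin{equation}
 T^r{}_r=T^v{}_v=-\frac{\partial_r[M(r,f)]}{A},\qquad T^r{}_v=\frac{\partial_v[M(r,f)]}{A},\qquad T^v{}_r=0 .
\end{equation}
If $T^i{}_j=\sigma T^v{}_v\,\delta^i_j$, conservation gives $T^v{}_v=-C(v)r^{N(\sigma-1)}$, and then
\begin{equation}\label{vaidya}
 h\Big(\frac{1-f}{r^2}\Big)=\frac{16\pi}{Nr^{N+1}}\left[\frac{m(v)}{\Omega_N}+C(v)\int^r r^{N\sigma}dr\right].
\end{equation}

\subsection{Thermodynamics on the apparent horizon}

We now describe a general dynamical horizon, in a form that will also serve for the second law. By an apparent horizon we mean a future outer trapping horizon \cite{Hay1}, that is, a curve on which $r_l=0$, $r_n<0$ and $\kappa\equiv\frac12\Box r>0$. Such a curve is transverse to the ingoing light rays. Label these rays by an advanced time $v$, and let $\rho$ be an affine parameter on them that vanishes on the horizon. Then
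\begin{equation}
 q=-F(v,\rho)\,dv^2+2\,dv\,d\rho,\qquad l=\partial_v+\tfrac12F\partial_\rho,\qquad n=-\partial_\rho .
\end{equation}
We fix $v$ up to a constant by requiring $\partial_\rho r=1$ on the horizon. In a Vaidya spacetime this is the usual advanced time. With a dot for $d/dv$, the Taylor expansions at the horizon are
\begin{equation}\label{data}
 r=r_0(v)+\rho+\sum_{j\geq2}r_j(v)\frac{\rho^j}{j!},\qquad F=-2\dot r_0(v)+\sum_{j\geq1}F_j(v)\frac{\rho^j}{j!},
\end{equation}
where the leading term of $F$ expresses $r_l=0$. The nonzero Christoffel symbols are $\Gamma^v_{vv}=-\Gamma^\rho_{v\rho}=\frac12\partial_\rho F$ and $\Gamma^\rho_{vv}=\frac12(F\partial_\rho F-\partial_vF)$. On the horizon they give
\begin{equation}\label{kin}
\begin{gathered}
 r^a=l^a,\qquad \cR=-F_2,\qquad \tau=-\kappa=\dot r_0r_2-\tfrac12F_1,\\
 Z_{ll}=\tau\dot r_0,\qquad Z_{nn}=r_2,\qquad \eta=\tau^2-\tau\dot r_0r_2 .
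\end{gathered}
\end{equation}
We trade $F_1$ for $\kappa$, and call $r_0$, $\kappa$, and $r_j,F_j$ with $j\geq2$, the \emph{horizon data}. They are arbitrary functions of $v$, subject only to $r_0>0$ and $\kappa>0$.

The heat flux along the tangent $\xi=\partial_v=l-\dot r_0n$ is $\delta Q=A\Psi_a\xi^a=AT_{ll}$. In a quasi-topological theory, \eqref{Eab} and \eqref{kin} give
\begin{equation}\label{clausius}
 \delta Q=AT_{ll}=-2\kappa M_X\dot r_0=\frac{\kappa}{2\pi}\dot S,\qquad S=\frac{N\Omega_N}{4}\int^{r_0}r^{N-1}h'(r^{-2})\,dr .
\end{equation}
Contracting \eqref{first} with $\xi$ yields the first law $\dot M=\frac{\kappa}{2\pi}\dot S+W\dot V$, in agreement with \cite{BM}. The null energy condition (NEC) gives $\dot S\geq0$.

\section{Discussions}

\subsection{The complete list of theories}

For $D\geq5$ and each order $j\neq D/2$, there is a polynomial in the Riemann tensor which satisfies Theorem 1 with $h=\psi^j$ \cite{BCH,MM,BCHM}. For instance, the complete cubic theory of \cite{Ruan} has $D=5$ and
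\begin{equation}
 h=-\frac{\Lambda}{6}+\psi+2\alpha\psi^2+\frac{\beta}{3}\psi^3 .
\end{equation}
Equations \eqref{M} and \eqref{clausius} reproduce its energy and its entropy $S=\frac A4(1+12\alpha r_0^{-2}-3\beta r_0^{-4})$.

In $D=4$ no polynomial in the Riemann tensor gives a quasi-topological extension of Einstein gravity \cite{MM}. We can now show that covariant derivatives do not help. Consider the product of a Lorentzian surface of constant curvature $p=\cR/2$ and a two-sphere of curvature $\psi=r^{-2}$. Let $\Pi_1,\Pi_2$ be the projectors onto the two factors. All derivatives of the Riemann tensor vanish, and
\begin{equation}
 R^{\mu\nu}{}_{\rho\sigma}=2p\,(\Pi_1)^{[\mu}_\rho(\Pi_1)^{\nu]}_\sigma+2\psi\,(\Pi_2)^{[\mu}_\rho(\Pi_2)^{\nu]}_\sigma .
\end{equation}
Contractions of this tensor depend only on the projector algebra and on the two traces, which are both equal to $2$. Therefore
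\begin{equation}
 E^\mu{}_\nu=e(p,\psi)\,(\Pi_1)^\mu_\nu+e(\psi,p)\,(\Pi_2)^\mu_\nu
\end{equation}
with one function $e$. Equation \eqref{Eab} gives $e(p,\psi)=2\psi h'(\psi)-3h(\psi)$ for $\psi>0$. So for $p>0$ we have $E_\perp=e(\psi,p)=2ph'(p)-3h(p)$. By \eqref{Eperp} this must be an affine function of $p$, and hence
\begin{equation}
 h(\psi)=c_0+c_1\psi+c_2\psi^{3/2}\qquad(\psi>0).
\end{equation}
Smoothness of $h$ at $\psi=0$ forces $c_2=0$. If $L$ is analytic then so is $h$, and the result extends to all $\psi$.

\begin{theorem}
Let $D=4$, and suppose that the theory \eqref{action} has a Misner-Sharp energy. Then $E_{\mu\nu}=c_1G_{\mu\nu}-3c_0\,g_{\mu\nu}$ at every point of a spherically symmetric spacetime where $\psi\geq0$. If $L$ is analytic, this holds at all points.
\end{theorem}

Thus the four-dimensional models of \cite{BCR,Bor}, which modify Einstein's equations at $\psi>0$, cannot be rewritten with a smooth Lagrangian of the form \eqref{action}, however many derivatives it contains.

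\subsection{The second law}

A theory without a Misner-Sharp energy might still obey the second law, with an entropy more complicated than \eqref{clausius}. We now exclude this when $L$ is a polynomial in the Riemann tensor, without derivatives.

By a \emph{local entropy} we mean any real-analytic function $S$ of finitely many horizon data and their $v$-derivatives, defined for all $r_0,\kappa>0$. This includes the area and the Wald entropy, with any corrections polynomial in the null expansions, the curvature and their derivatives. Suppose that a nonconstant local entropy satisfies $\dot S\geq0$ on every apparent horizon, in every spherically symmetric region where the NEC holds. We will show that the field equations are of second order. The idea is that any higher derivative term could be used to satisfy the NEC without restricting $\dot S$.

Contracting $E_{\mu\nu}$ with a general null vector gives $r^{-N}(\alpha^2e_1+\beta^2e_2+2\alpha\beta e_3)$, where $\alpha,\beta\geq0$ are its components along $l,n$ and
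\begin{equation}
 e_1=r^NE_{ll},\qquad e_2=r^NE_{nn},\qquad e_3=r^N(E_{ln}+E_\perp).
\end{equation}
So the NEC holds near any point at which
\begin{equation}\label{cone}
 e_1>0,\qquad e_2>0,\qquad e_3>-\sqrt{e_1e_2},
\end{equation}
and at such a point $\dot S\geq0$. These inequalities define an open cone. We will remove them with the following observation.

\begin{lemma}
Let $z$ be one of the horizon data. Suppose that $\dot S\geq0$ on a nonempty open set $\mathcal U$ of jets, defined by conditions that do not involve $\dot z,\ddot z,\dots$. Then $S$ is independent of $z$ and its derivatives, and $\dot S\geq0$ at every jet that can be brought into $\mathcal U$ by changing the value of $z$.
\end{lemma}
\begin{proof}
Suppose that $z^{(j)}$, with $j\geq0$, is the highest derivative of $z$ on which $S$ depends. Then $\dot S$ is affine in $z^{(j+1)}$ with slope $\partial S/\partial z^{(j)}$. Since $z^{(j+1)}$ is unrestricted in $\mathcal U$, the slope vanishes there, and by analyticity everywhere. This is a contradiction. Hence $\dot S$ does not contain $z$ either.
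\end{proof}

In particular, suppose that $\dot S\geq0$ on a nonempty open set defined by conditions on $(r_0,\dot r_0,\kappa,r_2,F_2)$ alone. The lemma eliminates all data except $r_0$, and the same argument eliminates $\dot r_0,\ddot r_0,\dots$. Hence
\begin{equation}\label{Sr}
 S=S(r_0).
\end{equation}
If, in addition, \eqref{cone} can be met with either sign of $\dot r_0$ for an interval of values of $r_0$, then $S$ is constant. This is the contradiction we shall aim for. Note from \eqref{kin} that for any $\dot r_0\neq0$ we may use $(\cR,\tau,\eta)$, with $\tau<0$, as free variables in place of $(F_2,\kappa,r_2)$.

We next need the highest derivatives in the field equations. The independent components of the Riemann tensor are $p=\cR/2$, $H_{ab}=-Z_{ab}/r$ and $\psi$. So $L$ reduces to a polynomial in $p$, ${\rm tr}H$, $\det H$ and $\psi$, and we regard $\cL=r^NL$ as a function of $(r,X,\cR,\tau,\eta)$. On horizons $\psi=r_0^{-2}$ takes all positive values. A polynomial in the curvature that vanishes on all horizons therefore vanishes identically. Put
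\begin{equation}
 s=\frac{\partial\cL}{\partial\cR},\qquad P^{ab}=\frac{\partial\cL}{\partial Z_{ab}} .
\end{equation}
Varying the reduced action, with $\delta Z_{ab}=\nabla_a\nabla_b\delta r-\delta\Gamma^c_{ab}r_c$, gives
\begin{align}
 r^NE_{ab}&=(q_{ab}\Box-\nabla_a\nabla_b)s-r_{(a}\nabla^cP_{b)c}+\tfrac12r^c\nabla_cP_{ab}+\dots,\label{top1}\\
 -2Nr^{N-1}E_\perp&=\nabla_a\nabla_bP^{ab}-2r^a\nabla_a\cL_X+\dots,\label{top2}
\end{align}
where the omitted terms are of second order. Fourth derivatives enter linearly. If we shift $\nabla_a\nabla_b\cR$ by $x\,k_ak_b$ and $\nabla_a\nabla_bZ_{cd}$ by $y\,k_ak_bk_ck_d$, at fixed lower derivatives, then
\begin{equation}\label{symbol}
 \delta(e_1,e_2,e_3)=-(x\,s_\cR+y\,\partial_ks)\,\big(k_l^2,\;k_n^2,\;-k_lk_n\big)-\frac{r}{2N}\big(0,\;0,\;x\,\partial_ks+y\,\partial_k^2\cL\big).
\end{equation}
Changing $F_4$ and $r_4$ is the case $k=d\rho$, with $x=-\delta F_4$ and $y=\delta r_4$. For this covector $k_l=-\dot r_0$ and $k_n=-1$, and \eqref{kin} gives $\partial_k\tau=\dot r_0$ and $\partial_k\eta=\dot r_0\eta/\tau$. Thus, on functions of $(\tau,\eta)$,
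\begin{equation}\label{euler}
 \partial_{d\rho}=\frac{\dot r_0}{\tau}\Delta,\qquad \partial_{d\rho}^2=\frac{\dot r_0^2}{\tau^2}\Delta(\Delta-1),\qquad \Delta\equiv\tau\partial_\tau+\eta\partial_\eta .
\end{equation}
We distinguish four cases.

\medskip\noindent$\bullet$ \emph{Case 1: $s$ depends on $\cR$.}

Work where $s_\cR\neq0$, and take $x=-1/s_\cR$, $y=0$. If $r\,\partial_ks/(2Ns_\cR)=\mu\,k_lk_n$, the shift \eqref{symbol} equals
\begin{equation}\label{shift}
 \big(k_l^2,\;k_n^2,\;(\mu-1)k_lk_n\big).
\end{equation}
It lies in the cone \eqref{cone} provided that $k_lk_n\neq0$ and $(\mu-1)k_lk_n\geq0$. A large multiple of it then enforces \eqref{cone}, whatever the other derivatives are.

First take $k=d\rho$. Then $k_lk_n=\dot r_0$, and by \eqref{euler} $\mu$ depends only on $(r_0,\cR,\tau,\eta)$. Choosing the sign of $\dot r_0$ suitably, we find a nonempty open set of $(r_0,\dot r_0,\kappa,r_2,F_2)$ on which \eqref{cone} can be achieved by changing $F_4$ alone. The lemma with $z=F_4$ gives $\dot S\geq0$ on this set, and \eqref{Sr} follows.

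Next choose $(r_0,\cR,\tau,\eta)$ with $s_\cR\neq0$ and $\eta>\tau^2$, and let $\dot r_0$ have either sign. Since $Z_{ll}Z_{nn}<0$, there are covectors with $k_l^2Z_{nn}+k_n^2Z_{ll}=0$ and with either sign of $k_lk_n$. For them $\partial_ks=k_lk_n(s_\tau+2\tau s_\eta)$, so $\mu$ does not depend on $k$, and one of them puts \eqref{shift} in the cone. A shift of fourth derivatives leaves $r_0$ and $\dot r_0=Z_{ll}/\tau$ unchanged. Thus \eqref{cone} can be met with either sign of $\dot r_0$ for an interval of $r_0$, which is a contradiction.

\medskip
The remaining cases follow a common pattern. We find two horizon data $z,w$ and a nonempty open set of $(r_0,\cR,\tau,\eta)$ on which, for every $\dot r_0\neq0$,
\begin{itemize}
\item[(i)] $z$ is absent from $e_1,e_2$ and enters $e_3$ linearly with nonzero coefficient, and its $v$-derivatives are absent from $e_1,e_2,e_3$;
\item[(ii)] $w$ enters $e_1$ and $e_2$ linearly, with nonzero coefficients of the same sign, and its $v$-derivatives are absent from $e_1,e_2$.
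\end{itemize}
Then \eqref{cone} can be met with either sign of $\dot r_0$, by choosing first $w$ and then $z$. The lemma for $z$ removes the third inequality in \eqref{cone}, and the lemma for $w$ removes the first two. This gives \eqref{Sr}, and again a contradiction.

\medskip\noindent$\bullet$ \emph{Case 2: $s$ is independent of $\cR$ but depends on $\tau$ or $\eta$.}

Since $s$ is a polynomial, $\Delta s\not\equiv0$. Where $\Delta s\neq0$, equations \eqref{symbol} and \eqref{euler} show that $z=F_4$ and $w=r_4$ satisfy (i) and (ii).

\medskip
From now on $s=s(r,X)$, and we write
\begin{equation}\label{split}
 \cL=s\,\cR-4s_X\,\eta+Y(r,X,\tau,\eta).
\end{equation}
The first two terms, together with any term $a_0(r,X)+a_1(r,X)\Box r$, form the two-dimensional Horndeski Lagrangian, whose field equations are of second order (see equations (4)--(6) of \cite{CR}). Higher derivatives thus come only from $Y$, which contributes
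\begin{equation}
 P_{ll}=-Y_\eta Z_{ll},\qquad P_{nn}=-Y_\eta Z_{nn},\qquad P_{ln}=\tfrac12Y_\tau+\tau Y_\eta .
\end{equation}
By \eqref{top1}, $E_{ab}$ is now affine in $\nabla_cZ_{ab}$ and contains no other higher derivatives. In particular it does not contain $r_4$, $F_3$ or $\dot r_3$. Put $Y_1=\Delta Y$ and $Y_2=\Delta(\Delta-1)Y$. From \eqref{top1}--\eqref{euler} we find
\begin{align}
 \frac{\partial e_1}{\partial r_3}&=-\tfrac12\dot r_0\,\partial_{d\rho}P_{ll}=\tfrac12\dot r_0^3\,\partial_\eta Y_1,\label{c1}\\
 \frac{\partial e_2}{\partial r_3}&=\partial_{d\rho}P_{ln}+\tfrac12\dot r_0\,\partial_{d\rho}P_{nn}=\tfrac12\dot r_0\Big(\partial_\eta Y_1+\frac{Y_2}{\tau^2}\Big),\label{c2}\\
 \frac{\partial e_3}{\partial r_4}&=-\frac{r_0\dot r_0^2}{2N\tau^2}\,Y_2 .\label{c3}
\end{align}

\medskip\noindent$\bullet$ \emph{Case 3: $Y_\eta$ depends on $\tau$ or $\eta$.}

Let $d\geq1$ be the degree of $Y$ in $\eta$. Then $Y$ contains a monomial $\tau^j\eta^d$ with $j+d\geq2$, and $\Delta$ multiplies this monomial by $j+d$. So $\partial_\eta Y_1$ has degree $d-1$ in $\eta$, and $Y_2$ has degree $d$. Their product has odd degree in $\eta$, and is therefore positive on a nonempty open set. On that set, \eqref{c1}--\eqref{c3} show that $z=r_4$ and $w=r_3$ satisfy (i) and (ii).

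\medskip\noindent$\bullet$ \emph{Case 4: $Y_\eta=u(r,X)$.}

Now the Lagrangian has the form
\begin{equation}
 L=b_1(\psi)\,p+b_2(\psi)\det H+b_3({\rm tr}H,\psi).
\end{equation}
Here we use its $D$-dimensional origin, in the spirit of \cite{BHM}. Take $H^a{}_b={\rm diag}(H_0,H_1)$ in an orthonormal frame. The sectional curvatures of the planes $(01)$, $(0i)$, $(1i)$ and $(ij)$ are $p$, $H_0$, $H_1$ and $\psi$. At $H_0=p$, $H_1=\psi$ the curvature tensor is invariant under permutations of all spatial axes. At that point $L$ has the same derivative with respect to the curvature of each plane containing the time axis, so $\partial L/\partial H_0=N\,\partial L/\partial p$. Explicitly,
\begin{equation}
 b_2(\psi)\,\psi+(\partial_1b_3)(p+\psi,\psi)=Nb_1(\psi)\qquad\text{for all }p,\psi .
\end{equation}
Hence $b_3$ is affine in ${\rm tr}H$, and $\cL$ is a Horndeski Lagrangian plus $u\eta$.

Suppose that $u\not\equiv0$. We have $\partial_\eta Y_1=u$ and $Y_2=0$, so $w=r_3$ satisfies (ii) where $u\neq0$. The term $u\eta$ has $P^{ab}=u(q^{ab}\Box r-Z^{ab})$, and $\nabla_b(q^{ab}\Box r-Z^{ab})=-\frac12\cR\,r^a$. Thus \eqref{top2} is of third order, and it contains derivatives of $\cR$ only through
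\begin{equation}
 -\tfrac12u\,r^a\nabla_a\cR=\tfrac12u\,(\dot F_2-\dot r_0F_3).
\end{equation}
So $z=F_3$ satisfies (i), and we have a contradiction once more.

\medskip
The only possibility left is Case 4 with $u\equiv0$, in which the field equations are of second order and Theorem 1 applies. Conversely, if the polynomial $h$ is not constant, \eqref{clausius} provides a nonconstant entropy obeying the second law. We have proved the following.

\begin{theorem}
Let $D\geq4$ and let $L$ be a polynomial in the Riemann tensor. Exclude the trivial case in which $E_{\mu\nu}$ is a fixed multiple of $g_{\mu\nu}$ on all spherically symmetric metrics. Then there is a nonconstant local entropy with $\dot S\geq0$ on every spherically symmetric apparent horizon, wherever the NEC holds, if and only if the theory is quasi-topological. In $D=4$ its spherically symmetric equations are then those of Einstein gravity with a cosmological constant.
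\end{theorem}

A Clausius relation $\delta Q=T\dot S$ with any positive temperature $T$ implies the second law. Within this class, it too can hold for a nonconstant local entropy only in quasi-topological gravity.

Unlike Theorem 1, Theorem 3 does not extend to Lagrangians with derivatives. Let $C^2$ be the square of the Weyl tensor, and define
\begin{equation}
 J=C^2\,\nabla_\lambda C_{\mu\nu\rho\sigma}\nabla^\lambda C^{\mu\nu\rho\sigma}-\tfrac14\nabla_\lambda C^2\,\nabla^\lambda C^2 .
\end{equation}
In spherical symmetry the Weyl tensor is $\varpi\,\hat C$, where $\varpi=p+\psi-{\rm tr}H$, and $\hat C$ is a tensor of constant norm built from the two projectors. The gradients of $\varpi$ cancel in $J$, leaving $J=\varpi^4|\hat C|^2|\nabla\hat C|^2$. Derivatives of the projectors are linear in $r_a/r$, so $|\nabla\hat C|^2$ is a constant times $X/r^2$. The constant is positive, because for $X>0$ it is a sum of squares of components of $\hat C$ rotated infinitesimally in the planes $(1i)$, and $\hat C$ is not invariant under these rotations. The theory $L=R+\alpha J^3$ therefore differs from Einstein gravity by a reduced Lagrangian proportional to $r^{N-6}\varpi^{12}X^3$. Its variation differentiates $X^3$ at most twice, so $E_{\mu\nu}=G_{\mu\nu}$ on every apparent horizon, and the area obeys the second law. Yet $s_\cR\neq0$, so the equations are of fourth order, and by Theorem 1 there is no Misner-Sharp energy.

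Finally, Theorem 3 concerns an exact, pointwise law on the apparent horizon of the metric to which matter couples. It does not conflict with the second laws on event horizons known for $f(R)$ gravity \cite{JKM}, for linear perturbations of general theories \cite{Wall}, or in effective field theory \cite{HKR}. It shows that, for polynomial curvature Lagrangians outside the quasi-topological class, those laws have no exact local counterpart on the apparent horizon.

\end{document}
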